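\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Universality for the Toda algorithm at every vanishing tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the fluctuations of the halting time of the Toda algorithm for every tolerance $\epsilon\to0$, for generalized Wigner and invariant ensembles. The inverse gap law, proved by Deift and Trogdon for $\epsilon\le N^{-5/3-\sigma}$, holds as soon as $\epsilon N^{2/3}\to0$. At $\epsilon\asymp N^{-2/3}$ the limit is a universal first passage law, and for larger $\epsilon$ it is Gaussian. For Wigner matrices with iid entries we obtain the same three regimes for the full deflation time.
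\end{abstract}

\section{Introduction}

In \cite{PDM} several eigenvalue algorithms were run on large random matrices until the matrix split into two blocks. After centering and scaling, the histogram of the running time did not depend on the law of the entries. The same was later observed for many other algorithms \cite{DMOT}. One of the algorithms in \cite{PDM} is the Toda flow
\[
\dot X=[X,X_--X_-^*],\qquad X(0)=H,
\]
where $H$ is an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix and $X_-$ is the strictly lower triangular part of $X$. Given a tolerance $\epsilon$, put
\[
E_k(t)=\sum_{a\le k<b}|X_{ab}(t)|^2,\qquad T^{(k)}=\inf\{t\ge0:E_k(t)\le\epsilon^2\},\qquad T=\min_{1\le k<N}T^{(k)}.
\]
Then $T^{(1)}$ is the halting time for computing the largest eigenvalue, and $T$ is the deflation time measured in \cite{PDM}. We write $\hat k$ for an index attaining the minimum.

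Universality was first proved for this algorithm in \cite{DT}. If $\epsilon\le N^{-5/3-\sigma}$ for some $\sigma>0$, then $T^{(1)}$, rescaled, converges to the inverse of the top eigenvalue gap. The authors ask whether $5/3$ can be lowered to $2/3$, suggest that other limits should appear for larger $\epsilon$, and leave $T$ open. Analogues for the QR algorithm and the power method, again for small $\epsilon$, are in \cite{DT2}. We know of no published work that enlarges the range for Toda. Here we treat all sequences $\epsilon=\epsilon_N\to0$.

The generalized Wigner ensembles (WEs) and invariant ensembles (IEs) are those of \cite{DT}. They are recalled in Appendix~\ref{s:ens}, together with the subclass of iid WEs.

\subsection{Main results}

We order the eigenvalues as $\lambda_1\ge\dots\ge\lambda_N$, opposite to \cite{DT}. Replacing $(H,\epsilon)$ by $(aH+b,a\epsilon)$, $a>0$, divides all halting times by $a$. We therefore assume that the equilibrium measure $\mu$ has upper edge $2$, with density $\pi^{-1}\sqrt{2-x}\,(1+O(2-x))$ there, as it does for WEs.

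Let $\Lambda_1<\Lambda_2<\cdots$ be the eigenvalues of the stochastic Airy operator $-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}B'(x)$ \cite{RRV}. Let $g_{ja}$ be iid standard real ($\beta=1$) or complex ($\beta=2$) Gaussians, independent of $\Lambda$. For $s,\alpha>0$ define
\[
\cV_k(s)=\frac14\frac{d^2}{ds^2}\log\det\Big(\sum_{j\ge1}e^{-2s\Lambda_j}\bar g_{ja}g_{jb}\Big)_{a,b\le k},\qquad \Theta_k(\alpha)=\inf\{s>0:\cV_k(s)\le\alpha^2\}.
\]
The function $v(t)=\frac14\frac{d^2}{dt^2}\log\int e^{2tx}d\mu(x)$ is positive, with $v\sim\frac38t^{-2}$ and $v'\sim-\frac34t^{-3}$ at infinity. For small $\epsilon$ the equation $kv(t)=\epsilon^2$ thus has a unique positive solution $\bar t_k\sim\sqrt{3k/8}\,\epsilon^{-1}$. Finally, set
\[
\mathcal L=\log\epsilon^{-1}-\tfrac23\log N,
\]
and let $Z$ be a centered Gaussian of variance $25\sqrt\pi/(64\beta)$.

\begin{definition}[Scaling regimes]
A sequence $\epsilon=\epsilon_N\to0$ is \emph{subcritical} if $\epsilon N^{2/3}\to0$, \emph{critical} if $\epsilon N^{2/3}\to\alpha\in(0,\infty)$, and \emph{supercritical} if $\epsilon N^{2/3}\to\infty$.
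\end{definition}

No rates are imposed, so every sequence $\epsilon_N\to0$ has a subsequence of one of these types.

\begin{theorem}[Universality for $T^{(k)}$]\label{t:one}
Fix $k\ge1$. For every WE and IE the following limits hold in distribution.
\begin{align*}
&\text{Subcritical:}&\frac{T^{(k)}}{N^{2/3}\mathcal L}&\to\frac1{\Lambda_{k+1}-\Lambda_k}.\\
&\text{Critical:}&N^{-2/3}T^{(k)}&\to\Theta_k(\alpha).\\
&\text{Supercritical:}&\sqrt{kN}\,\bar t_k^{-7/4}\big(T^{(k)}-\bar t_k\big)&\to Z.
\end{align*}
\end{theorem}

The case $k=1$, $\epsilon\le N^{-5/3-\sigma}$ is the main theorem of \cite{DT}. The third line shows that the exponent $2/3$ cannot be lowered.

\begin{theorem}[Universality for $T$]\label{t:two}
Let primes denote independent copies. For every iid WE the following limits hold in distribution.
\begin{align*}
&\text{Subcritical:}&\frac{T}{N^{2/3}\mathcal L}&\to\Big(\sup_{k\ge1}\max\{\Lambda_{k+1}-\Lambda_k,\Lambda'_{k+1}-\Lambda'_k\}\Big)^{-1}.\\
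&\text{Critical:}&N^{-2/3}T&\to\inf_{k\ge1}\min\{\Theta_k(\alpha),\Theta_k'(\alpha)\}.\\
&\text{Supercritical:}&\sqrt N\,\bar t_1^{-7/4}(T-\bar t_1)&\to\min\{Z,Z'\}.
\end{align*}
In each regime $\min\{\hat k,N-\hat k\}$ is tight. In the supercritical regime it equals $1$ with probability tending to one.
\end{theorem}

Discrete entries are allowed. The proof of Theorem~\ref{t:two} uses invariance under permutations, and we do not prove it for general variance profiles. The transition is also visible in the accuracy of the output.

\begin{proposition}\label{p:err}
For every WE and IE, $\epsilon^{-1}(\lambda_1-X_{11}(T^{(1)}))$ converges in probability to $0$ in the subcritical regime and to $\sqrt{3/2}$ in the supercritical regime.
\end{proposition}

The function $E_k$ need not be monotone, so much of the work goes into excluding early halting. Section~\ref{s:det} gives deterministic bounds under three conditions on $H$. Section~\ref{s:prob} adds the randomness and proves the theorems.

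\subsection{Input from random matrix theory}

Let $u_j$ be orthonormal eigenvectors of $H$, and define $\gamma_j$ by $\mu([\gamma_j,2])=j/N$. Put
\[
x_j=N^{2/3}(2-\lambda_j),\qquad \hat g_{ja}=\sqrt N\,\overline{u_j(a)},\qquad \Pi_n=\sum_{j\le n}u_ju_j^*,\qquad V_k=\operatorname{span}(e_1,\dots,e_k).
\]
We write $G(z)=(H-z)^{-1}$, $m_N=N^{-1}\tr G$ and $m(z)=\int(x-z)^{-1}d\mu(x)$. The leading $k\times k$ block of $A$ is $A_{[k]}$, and $\|A\|$, $\|A\|_F$ are the operator and Frobenius norms. The reversed matrix is $\check H_{ab}=-H_{N+1-a,N+1-b}$.

An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $A\prec B$, or $A=O_\prec(B)$, if for each $\xi>0$ we have $|A|\le N^\xi B$ with overwhelming probability. We use the following known results.

\begin{itemize}
\item[(R1)] For WEs and IEs, $|\lambda_j-\gamma_j|\prec N^{-2/3}\min\{j,N+1-j\}^{-1/3}$ \cite{EYY,BEY}.
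\item[(R2)] For WEs and IEs, $(x_1,\dots,x_n)\to(\Lambda_1,\dots,\Lambda_n)$ in distribution for fixed $n$ \cite{BEY,RRV}.
\item[(R3)] For WEs, $|z|\le10$ and $\eta=\im z\ge N^{-1+\xi}$, put $\Phi_z=\sqrt{\im m/(N\eta)}+1/(N\eta)$. Then \cite{EYY,EKYY}
\[
G_{ab}-m\delta_{ab}\prec\Phi_z,\quad m_N-m\prec\frac1{N\eta},\quad \sum_b\sigma_{ab}^2(G_{bb}-m_N)\prec\Phi_z^2,\quad u_j(a)\prec N^{-1/2}.
\]
If $h$ is a column of $H$ and $A$ is independent of $h$, then $h^*Ah-\E_h[h^*Ah]\prec\|A\|_F/N$.
\item[(R4)] For WEs and each polynomial $P$ there is $c>0$ with $\E P(|\hat g_{ia}|^2,|\hat g_{ja}|^2)=\E P(|g_{11}|^2,|g_{21}|^2)+O(N^{-c})$. This is uniform in $a$ and in $i\ne j$ within $N^{1/4}$ of either end of the spectrum \cite[Theorem 1.2]{BY}.
\item[(R5)] For WEs, small $\delta>0$ and $j\le N/2$, $\PP(\lambda_j-\lambda_{j+1}<N^{-2/3-\delta}j^{-1/3})\le CN^{-\delta}$ \cite[Proposition 5.7]{BL}.
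\item[(R6)] If the first two moments of the entries of a WE match those of GOE or GUE, then any fixed collection of rescaled extreme eigenvalues, taken from both edges, has the same joint limit as in the Gaussian case \cite[Theorem 1.6]{KY}.
\end{itemize}

Let $\cN(y)=\#\{j:x_j\le y\}$ and $\bar\cN(y)=N\mu([2-N^{-2/3}y,\infty))$. In the next two conditions $K$ is a parameter, while $c_0,C_0>0$ depend only on the ensemble.

\begin{condition}\label{c:val}
$\|H\|\le C_0$, $x_1\ge-K$, and $|\cN(y)-\bar\cN(y)|\le y^{1/3}$ for all $y\ge K$.
\end{condition}

\begin{condition}\label{c:vec}
$\sum_{b>N/2}|H_{1b}|^2\ge c_0$. For all $k$, all unit $q\in V_k$ and all $\max\{K,k^3\}\le n\le N$,
\[
n/2\le N\langle q,\Pi_nq\rangle\le2n.
\]
\end{condition}

\begin{theorem}\label{t:cond}
For WEs and IEs, $\lim_{K\to\infty}\liminf_{N\to\infty}\PP(\text{Conditions \ref{c:val} and \ref{c:vec} hold})=1$.
\end{theorem}

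These conditions lose no factor $N^\xi$, which is essential near the critical regime. The theorem is proved after Lemma~\ref{l:gauss}.

\subsection{Technical lemmas}

For $\varkappa=(n/N)^{2/3}$ define the smoothed projection
\begin{equation}\label{e:smooth}
\Pi_{n,\eta}=\frac1{2\pi i}\int_{\gamma_n}^{2+\varkappa}\big(G(x+i\eta)-G(x-i\eta)\big)\,dx.
\end{equation}

\begin{lemma}\label{l:proj}
For WEs and IEs, $(\Pi_n)_{ab}-\frac nN\delta_{ab}\prec\sqrt n/N$, uniformly in $n,a,b$.
\end{lemma}
\begin{proof}
For IEs this is the standard tail bound for Haar vectors, with polarization. For WEs take $\eta=N^{-1+\xi}$. By (R1), $\tr|\Pi_{n,\eta}-\Pi_n|\prec N^\xi$. By delocalization the entries of the difference are $O_\prec(N^{\xi-1})$. Move the two paths in \eqref{e:smooth} to height $\pm\varkappa$, keeping their endpoints. Replacing $G$ by $m$ then costs $O_\prec(\varkappa^{3/4}N^{-1/2}+N^{-1})$ by (R3). The resulting scalar is $n/N+O_\prec(N^{\xi-1})$, and $\xi$ is arbitrary.
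\end{proof}

\begin{lemma}\label{l:gauss}
For WEs and IEs there is $\delta_0>0$ such that, with $J=\lfloor N^{\delta_0}\rfloor$, the following holds on an extended probability space. There are random $x_1'\le\dots\le x_J'$ and, independent of them, iid standard Gaussians $g_{ja}$, such that for a suitable choice of phases of the $u_j$,
\[
|x_j-x_j'|+|\hat g_{ja}-g_{ja}|\le J^{-10}\qquad(j,a\le J)
\]
with probability $1-o(1)$. For WEs this holds for $H$ and $\check H$ together, with the two Gaussian arrays independent of each other and of the pair of sequences $x'$.
\end{lemma}
\begin{proof}
For IEs take $x'=x$ and construct the Haar matrix by Gram--Schmidt.

For WEs fix a small $\delta>0$. Let $\cI$ consist of the first and last $\lfloor N^\delta\rfloor$ indices. Let $H'$ be the minor on $\cI^c$, with eigenpairs $(\lambda_j',v_j)$. Extend $v_j$ by zero and put $w_j=(H-\lambda_j')v_j$. This vector is supported on $\cI$, and the variables $\sqrt Nw_j(a)=\sqrt N\sum_cH_{ac}v_j(c)$ have bounded moments of all orders.

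By (R5), outside an event of probability $O(N^{-\delta})$ the first $N^\delta$ gaps of $H$ exceed $N^{-2/3-3\delta}$. Let $j\le N^\delta$ and $|x-\lambda_j|\le N^{-5/6}$. Comparing term by term with $G(2+iN^{-2/3})$ and using (R1) and (R3) gives
\begin{equation}\label{e:red}
\Big\|\sum_{i\ne j}\frac{(u_iu_i^*)_{\cI\cI}}{\lambda_i-x}+1\Big\|\le N^{-1/3+C\delta}.
\end{equation}
Hence $G(x)_{\cI\cI}$ is negative definite at $x=\lambda_j\pm N^{-5/6}$. The matrix $H-x$ is congruent to $(H'-x)\oplus(G(x)_{\cI\cI})^{-1}$, so $H$ and $H'$ have equally many eigenvalues above these points. Thus $|\lambda_j-\lambda_j'|\le N^{-5/6}$, and we take $x_j'=N^{2/3}(2-\lambda_j')$.

For $i\ne j$ we have $\langle u_i,v_j\rangle=\langle u_i,w_j\rangle/(\lambda_i-\lambda_j')$, with numerator $O_\prec(N^{\delta-1})$. Therefore
\[
\sum_{i\ne j}|\langle u_i,v_j\rangle|^2\le N^{-2/3+C\delta},\qquad \sum_i|\langle u_i,v_j\rangle|\le N^{C\delta},\qquad \|v_j\|_\infty\le N^{-1/2+C\delta}.
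\]
Choose the phase so that $\langle u_j,v_j\rangle>0$. Restrict $v_j=\sum_i\langle u_i,v_j\rangle u_i$ to $\cI$, where it vanishes. By \eqref{e:red},
\[
u_j(a)=w_j(a)+O(N^{-5/6+C\delta}),\qquad a\in\cI.
\]
The same holds at the lower edge, up to sign. So (R4) also holds for $\sqrt Nw_j(a)$ at these indices.

Fix $a$ and put $C_{ij}=N\E[w_i(a)\overline{w_j(a)}\mid H']$ and $\tilde C_{ij}=N\E[w_i(a)w_j(a)\mid H']$. Then
\[
N^2\E\big[|w_i(a)w_j(a)|^2\mid H'\big]=C_{ii}C_{jj}+|C_{ij}|^2+|\tilde C_{ij}|^2+O(\|v_j\|_\infty^2).
\]
Take expectations and compare with the Gaussian values, first for $i=j$ and then for $i\ne j$. Since $\E C_{ii}=1+O(N^{-c})$, this gives
\[
\E|C_{ij}-\delta_{ij}|^2+(\beta-1)\E|\tilde C_{ij}|^2\le N^{-c'}
\]
for some $c'>0$. Now take $\delta_0$ much smaller than $c'$ and $\delta$, and keep only those $j,a$ within $J$ of either end.

Given $H'$, the array $(\sqrt Nw_j(a))$ has dimension $n=O(J^2)$ and is a sum of independent centered vectors. With probability $1-o(1)$, their third absolute moments sum to $\beta_3\le N^{-1/2+C\delta}$, and the covariance is within $N^{-c'/4}$ of the standard one. Yurinskii's theorem \cite[Chapter 10]{Pol} couples such a sum to a Gaussian of the same covariance, within distance $3\tau$, with a failure probability that tends to zero with $n\beta_3\tau^{-3}$. Take $\tau=N^{-1/10}$ and normalize the covariance. The resulting array is standard Gaussian given $H'$, hence independent of $H'$.
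\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cond}]
The first part of Condition~\ref{c:vec} is a law of large numbers. For the second, it suffices that the entries of $N(\Pi_n)_{[k]}-n$ be at most $n^{2/3}/2$ in modulus when $k\le n^{1/3}$. For $n>J$ use Lemma~\ref{l:proj}. For $K\le n\le J$ use Lemma~\ref{l:gauss}; the Gaussian failure probabilities are $O(ne^{-cn^{1/3}})$, which is summable.

In Condition~\ref{c:val}, (R1) and (R2) give everything except the range $K\le y\le N^\delta$, where $\delta>0$ is small. There we adapt the loop equation argument of \cite{BMP}; see \cite{BH} for its microscopic form. Let $z=2+N^{-2/3}\zeta$ with $|\zeta|\le4N^\delta$ and $b=\im\zeta\ge N^{-\delta}$. Put
\[
u=N^{1/3}(m_N(z)-m(2)),\qquad u_0=N^{1/3}(m(z)-m(2)),\qquad P=u^2-u_0^2,\qquad F=P^9\bar P^{10}.
\]
Here $u_0=\sqrt\zeta\,(1+o(1))$. We claim that
\begin{equation}\label{e:loop}
\E|P|^{20}\le C\,\E\Big[\frac{|u|}b|P|^{19}+\frac{|u|^2}{b^2}|P|^{18}\Big]+N^{-1/7}.
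\end{equation}
In proving this we suppress factors $N^{C\delta}$ in the $O_\prec$ terms.

For WEs, $1+zm_N+m_N^2=N^{-2/3}P+O_\prec(N^{-1})$. Apply the cumulant expansion to
\[
\E[(1+zm_N)F]=N^{-1}\sum_{a,c}\E[H_{ac}G_{ca}F].
\]
The second cumulants give three kinds of terms. The first is $F$ times $-N^{-1}\sum\sigma_{ac}^2G_{aa}G_{cc}=-m_N^2+O_\prec(N^{-1})$, by (R3). The second is at most $CN^{-2}\|G\|_F^2|F|\le CN^{-2/3}|u|b^{-1}|F|$. In the third the derivative falls on $F$, and it is at most
\[
CN^{-8/3}\|G\|_F\|G^2\|_F\,|u||P|^{18}\le CN^{-2/3}|u|^2b^{-2}|P|^{18}.
\]
Each third-cumulant term with $a\ne c$ contains an off-diagonal entry of $G$ or a derivative of $u$. Both are $O_\prec(N^{-1/3})$, so the third cumulants contribute $O_\prec(N^{-5/6})$. The remainder is $O_\prec(N^{-1})$. This proves \eqref{e:loop}.

For IEs, integration by parts in the eigenvalues gives
\[
\E\Big[\Big(m_N^2+\frac1N\sum_j\frac{V'(\lambda_j)}{\lambda_j-z}+\frac{2/\beta-1}Nm_N'\Big)F\Big]=\frac2{\beta N^2}\E\sum_j\frac{\partial_jF}{\lambda_j-z}.
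\]
Strictly, one first cuts off the vector field away from the support of $\mu$, at negligible cost by (R1). We have $m^2+\int V'(x)(x-z)^{-1}d\mu=0$ and $V'(2)=-2m(2)$. The function $(V'(x)-V'(2))/(x-z)$ has total variation at most $N^{C\delta}$ near the support. So by (R1) the first two terms in parentheses sum to $N^{-2/3}P+O_\prec(N^{-1})$. The other terms obey the same bounds as for WEs, and \eqref{e:loop} follows.

H\"older's inequality and $|u|^2\le|P|+|u_0|^2$ now give $\|P\|_{L^{20}}\le C(|\zeta|^{1/2}b^{-1}+b^{-2})$. Since $\min_\pm|u\pm u_0|\le\min\{|P|/|u_0|,|P|^{1/2}\}$, this minimum has $L^{20}$ norm at most $C/b$. Both $u$ and $u_0$ lie in the upper half plane, so
\[
\|\im(u-u_0)\|_{L^{20}}\le C/b,\qquad\text{and}\qquad \|u-u_0\|_{L^{20}}\le C/b\ \text{ if }\re\zeta\le4b.
\]

Let $h=y^{-1/4}$, and let $f$ be a smooth cutoff equal to $1$ on $[-y,y]$ and supported in $[-y-h,2y]$. Apply the Helffer--Sj\"ostrand formula to $\int f(-x)\,d(\cN-\bar\cN)(x)$, cutting off at height $b\in[y,2y]$. In $L^{20}$, the cutoff term is $O(1)$. The $f''$ term over $b\ge h$ is $O(1)$ at the right end and, after integration by parts, $O(\log y)$ at the left end. The $f''$ term over $b\le h$ is $O(1+h\sqrt y)$, because $b\im u$ increases with $b$. The total is $O(y^{1/4})$.

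At $y=i^{2/3}$ a deviation above $y^{1/3}/2$ therefore has probability $O(i^{-10/9})$. Sum over $i$, and use $x_1\ge-K$ and the monotonicity of $\cN$.
\end{proof}

The next lemma is a simple form of the $T$-equation of \cite{EKYYb}. We write $G^{(a)}$ for the resolvent with row and column $a$ removed.

\begin{lemma}\label{l:T}
Let $H$ be a WE, and let $\eta\le1$ and $\Phi\le N^{-c}$ satisfy $N^{-1}\le\Phi^2\le(N\eta)^{-1}$. Suppose that at two bounded points $z,w$ we have $G_{ab}-m\delta_{ab}\prec\Phi$ and $\|G^{(a)}\|\prec\eta^{-1}$. Let $D=\operatorname{diag}(d_c)$ be independent of column $a$, with $\|D\|\prec1$. Then
\[
\sum_{c\ne a}G_{ac}(z)d_cG_{ca}(w)=m(z)m(w)\sum_{b\ne a}\sigma_{ab}^2\big(G(z)DG(w)\big)_{bb}+O_\prec(\Phi/\eta).
\]
The same holds with $G(w)^T$ in place of $G(w)$ and $\E H_{ab}^2$ in place of $\sigma_{ab}^2$.
\end{lemma}
\begin{proof}
The left side is $G_{aa}(z)G_{aa}(w)\,h^*G^{(a)}(z)DG^{(a)}(w)h$, where $h$ is column $a$. Since $\|G^{(a)}\|_F\prec N\Phi$, the quadratic form is within $O_\prec(\Phi/\eta)$ of its mean over $h$. Replace $G_{aa}$ by $m$, and $G^{(a)}_{bc}=G_{bc}-G_{ba}G_{ac}/G_{aa}$ by $G_{bc}$. Each replacement costs $O_\prec(N\Phi^3)$, and $N\Phi^3\le\Phi/\eta$. The transposed case is identical.
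\end{proof}

The last two lemmas are needed only for Theorem~\ref{t:two}. Given $p=k/N$ and a Hermitian matrix $F$, let $\Omega(F)$ have entries $|F_{ab}|^2/p$ off the diagonal and $0$ on it. Let $\|A\|_\circ=\min_\tau\|A-\tau\mathbf1\mathbf1^*\|$, where $\mathbf 1$ is the vector of ones. Bounding the norm by row sums gives
\begin{equation}\label{e:schur}
\|\Omega(F)-\Omega(F')\|\le p^{-1}\max_a\|(F-F')e_a\|\,(\|Fe_a\|+\|F'e_a\|).
\end{equation}

\begin{lemma}\label{l:flat}
For an iid WE and $N^c\le k\le N/2$, we have $\|\Omega(\Pi_k)\|_\circ\prec k^{-1/14}$.
\end{lemma}
\begin{proof}
Take $\varkappa=p^{2/3}$, $\eta=\varkappa k^{-1/7}$ and $\Phi^2=\sqrt\varkappa/(N\eta)$, so that $N\eta\Phi=k^{3/7}$. By (R1), $\|\Pi_{k,\eta}-\Pi_k\|_F^2\prec k^{6/7}$. By delocalization and \eqref{e:schur} we may replace $\Pi_k$ by $\Pi_{k,\eta}$.

The matrix $p\,\Omega(\Pi_{k,\eta})$ is an integral, of total mass $O(\varkappa^2)$, of matrices $Y_{ac}=G_{ac}(z)G_{ca}(w)1_{a\ne c}$ with $|\im z|=|\im w|=\eta$. The entries $(G(z)G(w))_{cc}$ equal a common constant of size $O(N\Phi^2)$, up to $O_\prec(\Phi/\eta)$. This follows from (R3) and the resolvent identity, or from Cauchy's formula if $|z-w|<\eta/4$. The same is then true of the row sums of $Y$.

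For $a\ne b$ apply Lemma~\ref{l:T} with $d_c=\Phi^{-2}\overline{Y^{(a)}_{bc}}$, where $Y^{(a)}_{bc}=Y_{bc}+O_\prec(\Phi^3)$ is built from $G^{(a)}$. The off-diagonal variances are equal, so the sum on the right of that lemma reduces to a multiple of $\sum_cd_c(G(w)G(z))_{cc}$. Hence the entries $(YY^*)_{ab}$, $a\ne b$, equal a common constant of size $O(N\Phi^4)$, up to $O_\prec(\Phi^3/\eta)$. The diagonal entries are $O_\prec(N\Phi^4)$.

Let $\pi$ be the projection onto $\mathbf1^\perp$. We have shown $\|\pi Y\|^2\prec N\Phi^3/\eta=(N\Phi^2)^2k^{-3/7}$. Finally $\varkappa^2N\Phi^2/p=k^{1/7}$ and $\|\Omega\|_\circ\le2\|\pi\Omega\|$.
\end{proof}

\begin{lemma}\label{l:edges}
For an iid WE, the limits (R2) for $H$ and $\check H$ hold jointly and are independent.
\end{lemma}
\begin{proof}
For the two extreme eigenvalues of GUE see \cite{Bor}. For GOE and GUE in general use the tridiagonal model. Conjugation by $\operatorname{diag}((-1)^j)$ identifies its lower edge with the upper edge of the model with negated diagonal. In \cite[Sections 5 and 6]{RRV}, convergence of the eigenvalues is deduced pathwise from convergence of the summed diagonal and off-diagonal noises to independent Brownian motions $B_1,B_2$ of equal variance. The two limiting operators are thus driven by $B_2+B_1$ and $B_2-B_1$, which are independent.

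By (R6) it remains to change the variance of the diagonal entries. Let $H_\tau=H+\tau D$, $0\le\tau\le1$, where $D$ is the difference between a new independent iid diagonal and the old one. Each $H_\tau$ is a WE up to a factor $1+O(1/N)$. At $z=\pm2+N^{-2/3}\zeta$, with $\im\zeta>0$ fixed,
\[
\partial_\tau\tr G=-\sum_aD_{aa}(G^2)_{aa}.
\]
The entry $(G^2)_{aa}$ and its derivatives in the diagonal entries are $O_\prec(N^{1/3})$. Expand the $(a,b)$ term of the second moment in the $a$th and $b$th diagonal entries. For $a\ne b$ it is $O(N^{-2+2/3+\xi})$, since $D_{aa}$ and $D_{bb}$ are centered. So $\E|\partial_\tau\tr G|^2\le CN^{2/3+\xi}$, and $N^{-2/3}\im\tr G$ changes by $o(1)$ in probability. This is the Poisson integral of the rescaled eigenvalues. By Theorem~\ref{t:cond} it passes to subsequential limits, so the edge limits of $H_0$ and $H_1$ coincide.
\end{proof}

\section{Deterministic estimates for the Toda flow}\label{s:det}

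If $e^{tH}=QR$ is the QR factorization, then $X(t)=Q^*HQ$ \cite{Sym}. Hence $E_k(t)=\|(1-P)HP\|_F^2$, where $P$ projects onto $e^{tH}V_k$. Since $(e^{tH}V_k)^\perp=e^{-tH}V_k^\perp$,
\begin{equation}\label{e:sym}
T^{(N-k)}(H)=T^{(k)}(\check H).
\end{equation}

It helps to allow more general weights. For $\psi\in\mathbb R^N$ put $\hat\psi=\sum\psi_ju_ju_j^*$, and let $P_\psi$ project onto $e^{\hat\psi/2}V_k$. Write $P_{ij}=\langle u_i,P_\psi u_j\rangle$ and
\[
n_j(\psi)=P_{jj},\qquad \mathcal E(\psi)=\|(1-P_\psi)HP_\psi\|_F^2=\tfrac12\sum_{i,j}|P_{ij}|^2(\lambda_i-\lambda_j)^2.
\]
The \emph{occupation numbers} $n_j$ lie in $[0,1]$ and sum to $k$, and $E_k(t)=\mathcal E(2t\lambda)$.

\begin{lemma}\label{l:calc}
We have $n_j=\partial_{\psi_j}\log\det(e^{\hat\psi})_{[k]}$, and $\partial_{\psi_i}n_j=-|P_{ij}|^2$ for $i\ne j$. For $\phi\in\mathbb R^N$,
\begin{gather}
\frac d{da}\sum_j\phi_jn_j(\psi+a\phi)=\tfrac12\sum_{i,j}|P_{ij}|^2(\phi_i-\phi_j)^2,\label{e:resp}\\
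\mathcal E(\psi+\phi)\le e^{\max\phi-\min\phi}\,\mathcal E(\psi),\label{e:osc}
\end{gather}
where $P$ in \eqref{e:resp} is taken at $\psi+a\phi$. In particular $E_k(t)=\frac14\frac{d^2}{dt^2}\log\det(e^{2tH})_{[k]}$.
\end{lemma}
\begin{proof}
Write $P=B(B^*B)^{-1}B^*$ with $B=e^{\hat\psi/2}(e_1,\dots,e_k)$. In the direction $\phi$, the derivative of $\log\det B^*B$ is $\tr P\hat\phi$, and that of $P$ is $\frac12(\hat\phi P+P\hat\phi)-P\hat\phi P$. This gives everything but \eqref{e:osc}. Let $S=e^{\hat\phi/2}$ and $P'=P_{\psi+\phi}$. As $S$ commutes with $H$,
\[
(1-P')HP'=(1-P')S\,(1-P)HP\,S^{-1}P'.
\]
Taking norms gives \eqref{e:osc}.
\end{proof}

The last formula in the lemma is the classical expression through tau functions.

\subsection{Early and late times}

\begin{lemma}\label{l:early}
Assume Conditions~\ref{c:val} and \ref{c:vec}. There are $c>0$ and $t_0\ge10$, depending only on the ensemble, and $K_1=K_1(K)$, such that for $k\le N/2$
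\[
E_k(t)\ge c\quad\text{for }t\le t_0,\qquad E_k(t)\ge\frac{ck}{t^2}\quad\text{for }t_0\le t\le\frac{N^{2/3}}{\max\{K_1,k^3\}}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $E_k(0)\ge c_0$ and \eqref{e:osc}.

For the second, take an orthonormal basis of $e^{tH}V_k$ consisting of eigenvectors of $PHP$. Each basis vector is a multiple of $e^{tH}q$ for some unit $q\in V_k$. It contributes to $E_k(t)$ the variance of its spectral measure. With $y=N^{2/3}/t$, this is $N^{-4/3}$ times the variance of $x_j$ under weights proportional to $N|\langle u_j,q\rangle|^2e^{-2x_j/y}$.

By the two conditions, $\sum_{x_j\le y'}N|\langle u_j,q\rangle|^2$ is at most $Cy'^{3/2}$ for $y'\ge y$, and at least $cy'^{3/2}$ for $y\le y'\le N^{2/3}$. Also $x_1\ge-y$. So the total weight is at most $Cy^{3/2}$. If $t_0$ is large, each of the sets $\{x_j\le y\}$ and $\{2y<x_j\le t_0y\}$ has weight at least $cy^{3/2}$. The variance is therefore at least $cy^2$.
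\end{proof}

In the eigenbasis, $V_k$ is the column space of $(\hat g_{ja})_{j\le N,a\le k}$. If $\hat g_{[k]}$ is invertible, it is the graph of
\begin{equation}\label{e:graph}
A=(\hat g_{ia})_{i>k,\,a\le k}\;\hat g_{[k]}^{-1}.
\end{equation}
The range of $P_\psi$ is then the graph of $A^\psi_{ij}=A_{ij}e^{(\psi_i-\psi_j)/2}$.

\begin{lemma}\label{l:late}
Let $t=N^{2/3}s$, $A(s)=A^{2t\lambda}$ and $\Sigma(s)=\sum_{j\le k<i}(x_i-x_j)^2|A_{ij}|^2e^{-2s(x_i-x_j)}$. Then
\[
(1+\|A(s)\|_F^2)^{-2}\,\Sigma(s)\le N^{4/3}E_k(t)\le\Sigma(s).
\]
\end{lemma}
\begin{proof}
Write $B=A(s)$. The columns of $\binom1B(1+B^*B)^{-1/2}$ and of $\binom{-B^*}1(1+BB^*)^{-1/2}$ are orthonormal bases of the graph and of its complement. In these bases $(1-P)HP$ is $(1+BB^*)^{-1/2}\big((\lambda_i-\lambda_j)B_{ij}\big)(1+B^*B)^{-1/2}$.
\end{proof}

\subsection{Blocks of large size}\label{s:large}

By \eqref{e:resp}, if $E_k$ is small then the occupation numbers hardly react to a change of weights. We bound $E_k$ from below by showing that they do react.

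In this subsection $\mu$ is the semicircle law. Fix $0<\theta<1$, and let $k\le N/2$ and $\frac\theta2N^{-2/3}\le\ell\le\frac1{10}$. Let $\phi$ be the piecewise linear function that equals $1$ within $\ell$ of $\gamma_k$ and $0$ at distance at least $2\ell$. For $0\le a\le1$ put $\phi_j=\phi(\lambda_j)$ and
\begin{equation}\label{e:fermi}
\psi^a_j=\frac{\lambda_j}\ell+a\phi_j,\qquad f^a_j=\frac1{1+e^{\nu-\psi_j^a}},\qquad R^a=\sum_j|f^a_j-1_{j\le k}|,
\end{equation}
where $\nu$ is chosen so that $\sum_jf_j^a=k$. Both $\psi^a_j$ and $f^a_j$ are nonincreasing in $j$, and $\sum f_j^a(1-f_j^a)\le R^a\le2k$.

\begin{condition}\label{c:occ}
For $a=0,1$ and all $x\in\mathbb R$, $\big|\sum_{\lambda_j\ge x}(n_j(\psi^a)-f^a_j)\big|\le\vartheta R^a$.
\end{condition}

\begin{lemma}\label{l:large}
There are absolute constants $\vartheta,c,C_*>0$ with the following property. Assume Condition~\ref{c:val}, and let $k$ be large in terms of $K$ and $\theta$. Then $R^a\ge c\theta k^{1/3}$. If Condition~\ref{c:occ} also holds, then
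\[
E_k(t)\ge c\,\theta k^{1/3}\ell^2e^{-C_*t\ell}\qquad\text{for all }t\ge1/(2\ell).
\]
\end{lemma}
\begin{proof}
\emph{The numbers $f_j^a$.} Put $h=N^{2/3}\ell$, $y=N^{2/3}(2-\gamma_k)\asymp k^{2/3}$, $\rho=h\sqrt{y+h}$ and $R_0=\min\{k,\rho\}\ge c\theta k^{1/3}$. The ratio $(y+h)^{1/3}/\rho\le2\theta^{-1}y^{-1/6}$ is small. Condition~\ref{c:val} therefore gives:
\begin{itemize}
\item at most $Ci^{3/2}\rho$ of the $x_j$ lie within $ih$ of $y$, for $i\ge1$;
\item at least $c\rho$ of them lie in each of $(y+ih,y+(i+1)h]$, $i=0,1,2$;
\item $x_k$ and $x_{k+1}$ lie within $h$ of $y$, as do at least $cR_0$ of the $x_j$ with $j\le k$.
\end{itemize}
With $w=e^{\gamma_k/\ell-\nu}$ we have $f_j^a/(1-f_j^a)\asymp we^{(y-x_j)/h}$. Since $R^a/2=\sum_{j>k}f_j^a=\sum_{j\le k}(1-f^a_j)$,
\[
c\rho\min\{w,1\}\le R^a\le C\rho w,\qquad cR_0\min\{1,1/w\}\le R^a\le C\min\{k,\rho/w\}.
\]
Hence $w\le C$ and $R^a\asymp\rho w\asymp R_0$.

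For $L\ge2$ let $\mathcal A=\{j:\lambda_j>\gamma_k+L\ell\}$ and $\mathcal B=\{j:\lambda_j<\gamma_k-L\ell\}$. If $y\ge h$, then $\rho\le Ck$ and $w\asymp1$. If $y<h$, then $\mathcal A$ is empty because $x_1\ge-K$. In both cases
\begin{equation}\label{e:tails}
\sum_{\mathcal A}(1-f_j^a)+\sum_{\mathcal B}f_j^a\le Ce^{-L/2}R_0.
\end{equation}
Next, $\frac d{da}\sum\phi_jf_j^a=\min_\tau\sum f_j^a(1-f_j^a)(\phi_j-\tau)^2$. We have $\phi_j=1$ for $x_j\in(y,y+h]$ and $\phi_j=0$ for $x_j\in(y+2h,y+3h]$. Therefore
\begin{equation}\label{e:react}
\sum_j\phi_j(f_j^1-f_j^0)\ge cR_0.
\end{equation}

\emph{Passing to time $t$.} Let $\lambda_j^\circ$ be the point of $[\gamma_k-L\ell,\gamma_k+L\ell]$ nearest to $\lambda_j$. Put $\chi_j=(2t-1/\ell)(\lambda_j-\lambda_j^\circ)$. This is nonnegative on $\mathcal A$, nonpositive on $\mathcal B$ and zero elsewhere.

Add $\chi$ to $\psi^a$, first on $\mathcal A$ and then on $\mathcal B$. By Lemma~\ref{l:calc}, the first step lowers every $n_j$ with $j\notin\mathcal A$. As $\sum n_j$ is fixed, the total decrease is at most $\sum_{\mathcal A}(1-n_j(\psi^a))$. The second step raises every $n_j$ with $j\notin\mathcal B$, by a total of at most $\sum_{\mathcal B}n_j(\psi^a)$. Since $\phi_j=0$ on $\mathcal A\cup\mathcal B$, Condition~\ref{c:occ}, \eqref{e:tails} and \eqref{e:react} give
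\[
\sum_j\phi_j\big(n_j(\psi^1+\chi)-n_j(\psi^0+\chi)\big)\ge(c-Ce^{-L/2}-C\vartheta)R_0\ge\tfrac c2R_0
\]
for suitable absolute $L$ and $\vartheta$.

On the other hand, the coordinates of $\psi^a+\chi-2t\lambda$ lie in an interval of length $4Lt\ell+1$, and $\phi$ is $\ell^{-1}$-Lipschitz. By \eqref{e:resp} and \eqref{e:osc} the left side is at most $\ell^{-2}e^{4Lt\ell+1}E_k(t)$.
\end{proof}

\section{Adding the randomness}\label{s:prob}

We use $O_P$ and $o_P$ for bounds in probability.

\subsection{Blocks of fixed size}

\begin{proof}[Proof of Theorem~\ref{t:one}, subcritical regime]
Work on the event of Theorem~\ref{t:cond}, and put $s_0=1/\max\{K_1,k^3\}$. By Lemma~\ref{l:early}, $E_k(t)\ge cN^{-4/3}>\epsilon^2$ for $t\le s_0N^{2/3}$.

Let $\Delta=x_{k+1}-x_k$. By (R2) and Lemma~\ref{l:gauss}, the variables $\Delta^{\pm1}$, $\|\hat g_{[k]}^{-1}\|$ and $|A_{k+1,k}|^{-1}$ are tight. By the two conditions, so are $\Sigma(s_0)$ and $\|A(s_0)\|_F$. For $s\ge s_0$ we have $\|A(s)\|_F\le\|A(s_0)\|_F$ and
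\[
\Delta^2|A_{k+1,k}|^2e^{-2s\Delta}\le\Sigma(s)\le\Sigma(s_0)e^{-2(s-s_0)\Delta}.
\]
Lemma~\ref{l:late} gives
\begin{equation}\label{e:exp}
\sup_{s\ge s_0}\big|\log\big(N^{4/3}E_k(N^{2/3}s)\big)+2s\Delta\big|=O_P(1).
\end{equation}
Since $N^{4/3}\epsilon^2=e^{-2\mathcal L}$, we get $T^{(k)}=N^{2/3}(\mathcal L+O_P(1))/\Delta$. Now use $\mathcal L\to\infty$ and (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}, critical regime]
For $t=N^{2/3}s$ we have
\[
Ne^{-4t}(e^{2tH})_{ab}=\sum_je^{-2sx_j}\overline{\hat g_{ja}}\,\hat g_{jb}.
\]
Any finite number of terms converge jointly, by (R2) and Lemma~\ref{l:gauss}. The two conditions control the tail, locally uniformly in $\re s>0$. By Lemma~\ref{l:calc}, $N^{4/3}E_k(N^{2/3}s)\to\cV_k(s)$ in distribution, locally uniformly in $s>0$.

Lemma~\ref{l:early} excludes halting at small $s$. It also shows that $\cV_k(0+)=\infty$ almost surely, while \eqref{e:exp} shows that $\cV_k(\infty)=0$. The first passage times therefore converge, provided that almost surely $\cV_k'(s)\ne0$ whenever $\cV_k(s)=\alpha^2$.

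To prove this, let $r_j=\sum_{a\le k}|g_{ja}|^2$. Condition on $\Lambda$, on the other rows of $g$ and on the direction of the $j$th row. Then $r_j$ has a density, and $\cV_k$ is a smooth function of $(s,r_j)$. Where $\partial_{r_j}\cV_k\ne0$, the level set $\{\cV_k=\alpha^2\}$ is locally a graph $r_j=r(s)$, and $\partial_s\cV_k=0$ there means $r'(s)=0$. By Sard's theorem, almost surely every $s$ with $\cV_k=\alpha^2$ and $\partial_s\cV_k=0$ has $\partial_{r_j}\cV_k=0$ for all $j$.

By Cauchy--Binet, $\cV_k(s)$ is the variance of $\Lambda_S=\sum_{i\in S}\Lambda_i$, where the $k$-set $S$ has probability proportional to $|\det(g_{ia})_{i\in S,a\le k}|^2e^{-2s\Lambda_S}$. Writing $\langle\cdot\rangle$ for this average,
\[
r_j\partial_{r_j}\cV_k=\big\langle1_{j\in S}\big((\Lambda_S-\langle\Lambda_S\rangle)^2-\cV_k\big)\big\rangle.
\]
This is positive for large $j$, because $\Lambda_S\ge\Lambda_j+(k-1)\Lambda_1$ when $j\in S$. So no such $s$ exists.
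\end{proof}

The supercritical regime needs a central limit theorem for matrix entries on all intermediate scales at the edge. For fixed test functions see \cite{PRS}. Put
\[
z_0(w)=\frac1\pi\int_0^\infty e^{-2wy}\sqrt y\,dy=\frac{(2w)^{-3/2}}{2\sqrt\pi}.
\]

\begin{lemma}\label{l:clt}
Fix $k$, and let $t\to\infty$ and $r=Nt^{-3/2}\to\infty$. For $|\arg w|<\pi/8$ put $\varphi_w(x)=e^{2tw(x-2)}$ and
\[
\Xi_N(w)=\frac N{\sqrt r}\Big(\varphi_w(H)_{[k]}-\int\varphi_w\,d\mu\Big).
\]
For WEs and IEs these analytic functions are tight. Their diagonal entries converge to independent copies of a centered Gaussian function $\Xi$, real for real $w$, with $\E\,\Xi(w)\Xi(w')=\frac2\beta z_0(w+w')$. For WEs the limits for $H$ and $\check H$ hold jointly and are independent.
\end{lemma}
\begin{proof}
We have $N\int\varphi_wd\mu=(1+o(1))rz_0(w)$. By Condition~\ref{c:val}, $\tr\varphi_w(H)$ differs from $N\int\varphi_wd\mu$ by $O_P(r^{2/9})=o_P(\sqrt r)$. If $r\le J^{1/2}$, the indices $j>J$ are negligible, and Lemma~\ref{l:gauss} gives
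\[
\Xi_N(w)_{ab}=r^{-1/2}\sum_j\varphi_w(2-N^{-2/3}x_j')(\bar g_{ja}g_{jb}-\delta_{ab})+o_P(1).
\]
For IEs this holds for every $r$, with $x'=x$ and $j\le N$, since Gram--Schmidt multiplies $k$ Gaussian columns by $N^{-1/2}(1+O_P(N^{-1/2}))$ and $r=o(N)$. In these cases second moments give tightness and Lindeberg's theorem gives the limit.

It remains to treat WEs with $r>J^{1/2}$. We use Cauchy's formula on the triangle $\Gamma$ with vertices $2+1/t$ and $-3\pm5i$, for which $\int_\Gamma|\varphi_w||dz|=O(1/t)$. Put $\Phi=t^{1/4}N^{-1/2}=t\sqrt r/N$. By (R1), Lemma~\ref{l:proj} and summation by parts, $G_{ab}-m\delta_{ab}\prec\Phi$ on $\Gamma$.

Let $\cI$ be the first and last $k$ indices. Let $H'$ be the minor on $\cI^c$, with resolvent $G'$, and let $Y=H_{\cI^c\cI}$. Given $H'$, the $L^2$ fluctuation of $Y^*G'Y$ is at most $C\|G'\|_F/N\le C\Phi$. By (R3), its mean is $m+O_\prec(r^{-1/4}\Phi)$ where $|\im z|\ge r^{-1/4}/t$. On the rest of $\Gamma$, which has length $O(r^{-1/4}/t)$, the mean is $m+O_\prec(\Phi)$. The Schur complement formula gives
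\[
G_{\cI\cI}-m=m^2(Y^*G'Y-m-H_{\cI\cI})+O_\prec(\Phi^2).
\]
Here $m^2=1+O(|z-2|^{1/2})$ and $H_{\cI\cI}=o_P(\Phi)$. Integration shows that $\Xi_N$ is tight, and that
\[
\Xi_N(w)_{aa}=Nr^{-1/2}(1-\E_h)\,h^*\varphi_w(H')h+o_P(1),
\]
where $h$ is column $a$ of $Y$. These columns are independent given $H'$. It therefore suffices to find the conditional limit of $Nr^{-1/2}(1-\E_h)h^*Ah$, where $A$ is a real linear combination of matrices $\varphi_w(H')$ with $w>0$.

We have $\|A\|=O(1)$, $\tr A^2=O(r)$ and $A_{cc}=O(r/N)+O_\prec(\sqrt r/N)$. Thus $\sum A_{cc}^2=o(r)$, and the diagonal of $A$ can be dropped. Replace the entries of $h$ one at a time by Gaussians with the same covariance. For a smooth test function this costs $C\sum_c(\|Ae_c\|^2/r)^{3/2}=O(r^{-1/2})$. The resulting Gaussian quadratic form has eigenvalues $O(r^{-1/2})$, so it is asymptotically normal. Its variance is
\[
r^{-1}\big(\tr DADA+\tr\tilde D^*A\tilde DA^T\big)+o(1),\qquad D=\operatorname{diag}(N\E|h_c|^2),\quad\tilde D=\operatorname{diag}(N\E h_c^2).
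\]

To evaluate it, apply Lemma~\ref{l:T} at $z,z'\in\Gamma$ with $\eta=1/t$. The error there is $O_\prec(\sqrt{t/r})$, and passing between $G$ and $G'$ costs the same. The numbers $y_b=(G(z)DG(z'))_{bb}$ satisfy
\[
y_b=m(z)m(z')\Big(D_{bb}+\sum_c\sigma_{bc}^2y_c\Big)+O_\prec(\sqrt{t/r}).
\]
We have $|m|\le1$, and the stochastic matrix $(\sigma^2_{bc})$ has entries at least $C_1/N$. It therefore strictly contracts oscillations, so $\max|y_b-y_c|=o(\sqrt t)$. The same holds with $D=1$. The average of the $y_b$ is $N^{-1}\sum_cD_{cc}(G(z')G(z))_{cc}$, and $\tr D=N+O(1)$. Hence $y_b=N^{-1}\tr G(z)G(z')+o(\sqrt t)$. Integrating twice gives $\tr DADA=\tr A^2+o(r)$.

For $\beta=1$ the two traces in the variance are equal. For $\beta=2$ we have $\sum_{c\ne b}|\E H_{bc}^2|\le1-c$. The transposed equation then gives $(G(z)\tilde DG(z')^T)_{bb}=o(\sqrt t)$, so the second trace is $o(r)$. Finally, $r^{-1}\tr\varphi_w(H')\varphi_{w'}(H')\to z_0(w+w')$.
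\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}, supercritical regime]
Take $t=\bar t_k$ in Lemma~\ref{l:clt}. By Lemma~\ref{l:early} there is a constant $w_0>0$ with $T^{(k)}>w_0t$ with probability tending to one. Lemmas~\ref{l:calc} and \ref{l:clt} give, locally uniformly in $w>0$,
\[
t^2E_k(tw)=kt^2v(tw)+\frac1{4\sqrt r}\Big(\frac{\tr\Xi_N}{z_0}\Big)''(w)+o_P(r^{-1/2}).
\]
The first term equals $t^2\epsilon^2$ at $w=1$, and converges with its derivatives to $3k/(8w^2)$. Hence $T^{(k)}/t\to1$ in probability, and
\[
\sqrt r\Big(\frac{T^{(k)}}t-1\Big)=\frac1{3k}\Big(\frac{\tr\Xi_N}{z_0}\Big)''(1)+o_P(1).
\]
The limit is a centered Gaussian with variance
\[
\frac2{9k\beta}\,\partial_w^2\partial_{w'}^2\frac{z_0(w+w')}{z_0(w)z_0(w')}\Big|_{w=w'=1}=\frac2{9k\beta}\cdot2\sqrt\pi\cdot\frac{225}{256}=\frac{25\sqrt\pi}{64k\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:err}]
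We have $X_{11}=\frac12\frac d{dt}\log(e^{2tH})_{11}$ and $\dot X_{11}=2E_1$. In the subcritical regime \eqref{e:exp} gives
\[
\lambda_1-X_{11}(T^{(1)})=2\int_{T^{(1)}}^\infty E_1\,dt=O_P(N^{2/3}\epsilon^2)=o_P(\epsilon).
\]
In the supercritical regime Lemma~\ref{l:clt} gives $2-X_{11}(T^{(1)})=(3+o_P(1))/(4\bar t_1)$, while $\lambda_1-2=o_P(\epsilon)$.
\end{proof}

\subsection{The deflation time}

We first verify the analogue of Condition~\ref{c:occ} for a Gaussian subspace.

\begin{lemma}\label{l:jensen}
Let $g$ be an $n\times k$ standard Gaussian matrix with $2\le k<n\le k^6$, and let $\psi\in\mathbb R^n$ be deterministic. Let $n_j$ be the diagonal entries of the projection onto the column space of $\operatorname{diag}(e^{\psi_j/2})g$. Define $f_j$ and $R$ from $\psi$ as in \eqref{e:fermi}. With probability at least $1-k^{-3}$,
\[
\max_i\Big|\sum_{j\le i}(n_j-f_j)\Big|\le C\big(\sqrt{R\log k}+\log k\big).
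\]
\end{lemma}
\begin{proof}
Let $\tau(\psi)=\sum_{|S|=k}|\det g_S|^2e^{\sum_S\psi_j}$. Then $\log\tau$ is convex, with gradient $(n_j)$. The ratio $\tau/\E\tau$ is a convex combination of the variables $|\det g_S|^2/k!$. Each has the law of a product of independent variables $\chi^2_{\beta i}/(\beta i)$, $i\le k$. By Jensen's inequality,
\[
\E(\tau/\E\tau)^{-1/4}\le\prod_{i\le k}(1+C/i)\le k^{C'}.
\]
With Markov's inequality, $|\log\tau-\log\E\tau|\le C\log k$ holds at any $3n$ prescribed points, with probability at least $1-k^{-3}$.

Let $\phi$ be the indicator of $\{1,\dots,i\}$ and $|a|\le1$. Let $b_j$ be independent Bernoulli variables with means $f_j$. The mean $k$ of $\sum b_j$ is an integer, hence a mode \cite{Dar}, so $\PP(\sum b_j=k)\ge1/(n+1)$. Therefore
\[
\frac{\E\tau(\psi+a\phi)}{\E\tau(\psi)}=\E\Big[e^{a\sum_{j\le i}b_j}\,\Big|\,\sum_jb_j=k\Big]\le(n+1)\exp\Big(a\sum_{j\le i}f_j+a^2R\Big).
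\]
Convexity gives $a\sum_{j\le i}(n_j-f_j)\le a^2R+C\log k$. Take $a=\pm\min\{1,\sqrt{(\log k)/R}\}$.
\end{proof}

\begin{proposition}\label{p:bulk}
Let $H$ be an iid WE, $0<\theta<1$ and $M>0$. Put $\ell_t=\max\{1/t,\theta N^{-2/3}\}$. Then
\[
\lim_{k_0\to\infty}\liminf_{N\to\infty}\PP\big(E_k(t)\ge M\ell_t^2e^{-C_*t\ell_t}\text{ for all }t\ge t_0,\ k_0\le k\le N/2\big)=1.
\]
\end{proposition}
\begin{proof}
Work on the event of Theorem~\ref{t:cond}, with $k_0$ large in terms of $K,\theta,M$. If $N^{2/3}\ell_t\ge k^3$, the bound follows from Lemma~\ref{l:early}. Otherwise choose a power of two $\ell\in[\ell_t/2,\ell_t]$. By Lemma~\ref{l:large}, it suffices to verify Condition~\ref{c:occ} for all $k_0\le k\le N/2$ and all powers of two $\ell\le1/10$ with $\theta/2\le N^{2/3}\ell\le k^3$. We drop the superscript $a$.

\emph{The case $k\le J^{1/6}$.} Use Lemma~\ref{l:gauss}. Let $\psi'_j$, $j\le k^6$, be the weights computed from $x'$. They are independent of $g$, and $|\psi_j-\psi_j'|\le4k^{-60}/\theta$. The distance from a row of $g_{[k]}$ to the span of the others is distributed as $|g_{11}|$. So $\|g_{[k]}^{-1}\|\le k^4$ with probability $1-O(k^{-2})$.

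Compare $A^\psi$, defined after \eqref{e:graph}, with the matrix built in the same way from $\psi'$ and the first $k^6$ rows of $g$. The factors $e^{(\psi_i-\psi_j)/2}$, $j\le k<i$, are at most $1$. For $i>k^6$ they are at most $Ce^{-ci^{1/6}}$, by Condition~\ref{c:val}. Condition~\ref{c:vec} bounds the rows of $\hat g$. Hence the two matrices differ by at most $k^{-10}$ in Frobenius norm.

The projections onto their graphs then differ by at most $2k^{-10}$ in Frobenius norm, so by at most $1$ in trace norm. The two sequences $(f_j)$ also differ by at most $1$ in $\ell^1$. Indeed, at equal $\nu$ they differ by at most $1/2$, and readjusting $\nu$ moves all coordinates in the same direction. Since $R\ge c\theta k^{1/3}$, Lemma~\ref{l:jensen} gives Condition~\ref{c:occ}. There are $O(\log k)$ values of $\ell$ for each $k$, so the total failure probability is $O(1/k_0)+o(1)$.

\emph{The case $k>J^{1/6}$.} Put $F=\sum f_ju_ju_j^*$ and $p=k/N$. Then $F=\sum_{n=0}^Nc_n\Pi_n$ is a convex combination with $\sum nc_n=k$, and $|F-\Pi_k|=\sum c_n|\Pi_n-\Pi_k|$. Lemma~\ref{l:proj} gives
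\[
F_{ab}-p\delta_{ab}\prec\sqrt{p/N},\qquad \|(F-\Pi_k)e_a\|^2\le R/N+O_\prec(\sqrt k/N).
\]
By \eqref{e:schur} and Lemma~\ref{l:flat}, $\|\Omega(F)\|_\circ\le C\sqrt{R/k}+O_\prec(k^{-1/14})$. Thus $F$ satisfies the hypotheses of Proposition~\ref{p:mart} with $d=\delta_0/24$.

Conjugating $H$ by an independent uniform permutation preserves its law. Given $H$, it amounts to replacing $V_k$ by the span of $k$ uniformly chosen coordinate vectors. Moreover $F(1-F)^{-1}$ is a multiple of $e^{\hat\psi}$. Apply Proposition~\ref{p:mart}, with $\vartheta/4$ in place of $\vartheta$, to the spectral projections $1_{[x,\infty)}(H)$. This gives Condition~\ref{c:occ} with overwhelming conditional probability, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Let $t_*=N^{2/3}\mathcal L$ in the subcritical regime and $t_*=1/\epsilon$ otherwise. We claim that for each $A\ge1$,
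\begin{equation}\label{e:nobulk}
\lim_{k_0\to\infty}\limsup_{N\to\infty}\PP\Big(\min_{k_0\le k\le N-k_0}T^{(k)}\le At_*\Big)=0.
\end{equation}
By \eqref{e:sym} we may assume $k\le N/2$. Times $t\le t_0$ are excluded by Lemma~\ref{l:early}. For $t_0\le t\le At_*$ we use Proposition~\ref{p:bulk}.

In the subcritical regime take $M=1$ and $\theta\le1/(C_*A)$. Then
\[
E_k(t)\ge\theta^2N^{-4/3}e^{-C_*-\mathcal L}>N^{-4/3}e^{-2\mathcal L}=\epsilon^2.
\]
In the other regimes take $\theta$ so small that $\ell_t=1/t$ for $t\le At_*$, and take $M=2A^2e^{C_*}$. Then $E_k(t)\ge2\epsilon^2$. This proves \eqref{e:nobulk}. As $T^{(1)}/t_*$ is tight, so is $\min\{\hat k,N-\hat k\}$.

In the subcritical and critical regimes, the proof of Theorem~\ref{t:one} gives joint convergence of $T^{(k)}(H)$ and $T^{(k)}(\check H)$ for $k<k_0$. The two limiting families are independent by Lemmas~\ref{l:gauss} and \ref{l:edges}. Take the minimum, and let $k_0\to\infty$ using \eqref{e:nobulk}.

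In the supercritical regime $T^{(k)}/\bar t_1$ and $T^{(N-k)}/\bar t_1$ tend to $\sqrt k$ for fixed $k$. So $T=\min\{T^{(1)}(H),T^{(1)}(\check H)\}$ with probability tending to one. The two Gaussian limits are independent by Lemma~\ref{l:clt}.
\end{proof}

\appendix
\section{The ensembles}\label{s:ens}

\begin{definition}[WE]
The entries $H_{ab}$, $a\le b$, are independent and centered. Their variances $\sigma_{ab}^2=\E|H_{ab}|^2$ satisfy $\sum_b\sigma_{ab}^2=1$ and $C_1/N\le\sigma_{ab}^2\le C_2/N$. For a fixed $c>0$, $\PP(|H_{ab}|>x\sigma_{ab})\le c^{-1}e^{-x^c}$. If $\beta=2$, the covariance matrix of $(\re H_{ab},\im H_{ab})$ is at least $C_1/N$ for $a<b$.

A WE is an \emph{iid WE} if the entries above the diagonal share one law and the diagonal entries share another. If $\beta=2$ we also require $\E H_{12}^2=0$, and that $H_{12}$ and $\overline{H_{12}}$ have the same law.
\end{definition}

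\begin{definition}[IE]
The law of $H$ has density proportional to $\exp(-\frac{\beta N}2\tr V(H))$, where $V\in C^4(\mathbb R)$ and $\inf V''>0$.
\end{definition}

\section{Random coordinate subspaces}\label{s:mart}

Apart from $\Omega$ and $\|\cdot\|_\circ$, the notation here is independent of the rest of the paper. On the global scale, results of this type go back to \cite{TCSV}. The updates used below are those of a determinantal kernel under conditioning, which is an exact martingale under the determinantal measure \cite{BQS}. We run them under the uniform measure and control the drift. For martingale proofs of local laws compare \cite{vSW}.

\begin{proposition}\label{p:mart}
Fix $d,\vartheta\in(0,1/2)$ and $C_3$, and put $W=N^{d/400}$. Let $0<F<1$ be a deterministic Hermitian matrix whose trace $k\le N/2$ is an integer, and let $p=k/N$. Suppose that $\max\{N^d,\tr F(1-F)\}\le R\le2k$ and
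\[
|F_{ab}-p\delta_{ab}|\le W\sqrt{p/N},\qquad\|\Omega(F)\|_\circ\le N^{-d/5}+C_3\sqrt{R/k}.
\]
Put $v_a=(F(1-F)^{-1})^{1/2}e_a$. Let $I$ be a uniform $k$-subset of $\{1,\dots,N\}$, and let $P_I$ project onto $\operatorname{span}\{v_a:a\in I\}$. For each deterministic Hermitian $A$ with $\|A\|\le1$, we have $|\tr A(P_I-F)|\le4\vartheta R$ with overwhelming probability, uniformly in $F$ and $A$.
\end{proposition}

\begin{proof}
Reveal $I$ one index at a time. At stage $n=N,N-1,\dots$ there is a set $U$ of $n$ undecided indices, of which $k_n$ belong to $I$. Pick $c\in U$ uniformly. Accept it with probability $p_n=k_n/n$, and reject it otherwise.

Let $M=M_n$ be the inverse of the compression of $1+\sum_{a\in U}v_av_a^*$ to the orthogonal complement of the accepted vectors, extended by zero. Then $0\le M\le1$, $M_N=1-F$ and $M_0=1-P_I$. For $a,b\in U$ put $K_{ab}=v_a^*Mv_b$, so that $K=F$ at stage $N$. By the Sherman--Morrison formula, one step has the effect
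\[
\Delta M=\xi Mv_cv_c^*M,\qquad\Delta K_{ab}=\xi K_{ac}K_{cb},\qquad
\xi=\begin{cases}-1/K_{cc}&\text{if $c$ is accepted,}\\1/(1-K_{cc})&\text{if $c$ is rejected.}\end{cases}
\]
Increments of quantities indexed by $c$ or by decided indices are set to zero.

Put $r_a=\|Mv_a\|^2$ and $g_a=K_{aa}-p_n$. From $M=M(1+\sum_Uv_av_a^*)M$ we get $0\le K\le1$ and
\begin{equation}\label{e:ids}
r_a=(K-K^2)_{aa},\qquad\sum_ar_a=\tr(M-M^2),\qquad\sum_ag_a=\tr(M_N-M_n).
\end{equation}
Write $\Omega=\Omega(K)$ and $Y_a=\sum_{b\ne a}|K_{ab}|^4=p^2\|\Omega e_a\|^2$. We follow the process down to $n_0=\lceil\vartheta R/p\rceil$, using the parameters
\[
\Psi=W^5\sqrt{p/n},\qquad\omega=\frac{W^{100}}{\sqrt{np}}\le CN^{-d/4},\qquad\Gamma_n=N^{-d/5}+\sqrt{\frac R{np}}.
\]
Constants may depend on $d,\vartheta,C_3$. Note that $\sum_{n\ge n_0}\Gamma_n/n\le C$.

Call a stage \emph{good} if, for all $a,b\in U$,
\begin{equation}\label{e:good}
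|p_n-p|\le\Psi,\qquad|K_{ab}-p\delta_{ab}|\le\Psi,\qquad Y_a\le W^3p^2/n,\qquad\sum_ar_a\le2R.
\end{equation}
Stage $N$ is good. At a good stage the row sums of $\Omega$ are at most $2$, $\|r\|^2\le CpR$, $|\xi|\le C/p$, and $\E[|\xi|^j\mid c]\le C_jp^{1-j}$. Moreover
\[
y_c:=\E[\xi\mid c]=\frac{g_c}{K_{cc}(1-K_{cc})}=O(|g_c|/p),\qquad p\,\E[\xi^2\mid c]=\frac1{1-p}+O(\omega).
\]

Stop the process at the first stage that is not good. We show that, with overwhelming probability, every stage $n\ge n_0$ reached by the stopped process is good. The bound on $p_n$ is the hypergeometric tail bound. For the rest we use the matrix Freedman inequality \cite{Tro}. It implies that a Hermitian martingale of dimension at most $N$, whose increments are bounded by $b$ and have total conditional second moment at most $\sigma^2$, is at most $(\log N)^2(\sigma+b)$ in norm with overwhelming probability. Means and second moments below are conditional on the past.

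\emph{Step 1: traces.} Let $B$ be predictable and Hermitian, with $\|B\|\le1$. Then $|\tr B\Delta M|\le|\xi|r_c\le1$. Its second moment is at most $CR/n$. The modulus of its mean is at most
\[
\frac1n\sum_cr_c|y_c|\le\frac Cn\min\{\omega R,\sqrt{R/p}\,\|g\|\}.
\]
The sum of these increments is therefore $o(R)$. Taking $B=A$ gives $\tr A(M_n-M_N)=o(R)$. Since $\Delta\tr(M-M^2)\le\tr(1-2M)\Delta M$, taking $B=1-2M$ gives the last bound in \eqref{e:good}. Taking $B=1$ gives $\sum g_a=o(R)$, and also
\begin{equation}\label{e:mode}
n^{-1/2}\Big|\sum_ag_a\Big|\le CW\sqrt p+C\Gamma_nS_n,\qquad S_n=\sum_{i>n}\frac{\|g(i)\|}i.
\end{equation}

\emph{Step 2: $\|\Omega\|_\circ\le C\Gamma_n$.} For distinct $a,b,c$,
\[
\Delta\Omega_{ab}=2\xi p^{-1}\re(K_{ac}\bar K_{ab}K_{cb})+\xi^2p\,\Omega_{ac}\Omega_{cb}.
\]
Let $K^\circ$ be $K$ with its diagonal removed, so $\|K^\circ\|\le1$. In the first term, $\bar K^\circ$ is multiplied on both sides by diagonal matrices of norm at most $\Psi$. The two terms thus have norms at most $C|\xi|\Psi^2/p$ and $C\xi^2n\Psi^4/p$. Hence $\|\Delta\Omega\|\le\omega$, with second moment at most $\omega^2/n$. In norm, the mean is $\Omega^2/(n(1-p))+O(\omega/n)$.

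Let $e=n^{-1/2}\mathbf1$ and $\pi=1-ee^*$. The row sums of $\Omega$ are $(K_{aa}-K_{aa}^2-r_a)/p$, so $\|\pi\Omega e\|\le C\omega+C\sqrt{R/(np)}$. Decomposing along $e$ gives $\|\Omega^2\|_\circ\le\|\Omega\|_\circ^2+8\|\pi\Omega e\|$. Passing to a principal submatrix does not increase $\|\cdot\|_\circ$. Therefore
\[
\|\Omega(n)\|_\circ\le C\Gamma_n+2\sum_{i>n}\|\Omega(i)\|_\circ^2/i.
\]
We have $\sum_{i>n}\Gamma_i^2/i\le2N^{-2d/5}\log N+2R/(np)$. Induction gives $\|\Omega(n)\|_\circ\le2C\Gamma_n$ as long as $R/(np)$ is below a small constant. After that the claim follows from $\|\Omega\|\le2$.

\emph{Step 3: the bound on $Y_a$.} Put $z_b=|K_{ab}|^2\bar K_{ab}1_{b\ne a}$. For $c\ne a$,
\[
\Delta Y_a\le4\xi\re\big(K_{ac}(K^\circ z)_c\big)+C\xi^2p^3\,\Omega_{ac}(\Omega^2)_{ca}+C\xi^4n\Psi^8.
\]
We have $\|K^\circ z\|_\infty\le n\Psi^4$, $\|K^\circ z\|\le\sqrt n\,\Psi^3$ and $p^3\Omega_{ac}(\Omega^2)_{ca}\le n\Psi^6$. So the right side is at most $\omega p^2/n$ in modulus, and its second moment is at most $\omega^2p^4/n^3$. The first and third terms have mean $O(\omega p^2/n^2)$. The mean of the second is at most $Cp^2(\Omega^3)_{aa}/n$. By Step 2,
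\[
(\Omega^3)_{aa}=\langle\Omega e_a,\Omega\,\Omega e_a\rangle\le C/n+C\Gamma_nY_a/p^2.
\]
Since $Y_a(N)\le2W^2p^2/N$, we obtain
\[
Y_a(n)\le CW^2p^2/n+C\sum_{i>n}\Gamma_iY_a(i)/i.
\]
Gronwall's inequality gives $Y_a(n)\le CW^2p^2/n$, as required.

\emph{Step 4: entries.} The increment of $K_{ab}$ is at most $\omega\sqrt{p/n}$ in modulus. Its second moment is at most $C\max_aY_a/(np)\le CW^3p/n^2$. So the martingale part of $K_{ab}$ is at most $W^2\sqrt{p/n}$.

The mean increment of the vector $(K_{aa})$ is $pn^{-1}\Omega y$. By Step 2, its distance from the constant vectors is at most $C\Gamma_n\|g\|/n$. Restricting to fewer coordinates does not increase this distance. Together with \eqref{e:mode} this yields
\[
\|g(n)\|\le CW^2\sqrt p+C\Gamma_nS_n.
\]
Thus $S_{n-1}\le(1+C\Gamma_n/n)S_n+CW^2\sqrt p/n$. It follows that $S_n\le CW^2\sqrt p\log N$ and $\|g(n)\|\le W^3\sqrt p$.

The mean increment of any $K_{ab}$ is now at most $n^{-1}\|y\|\max_aY_a^{1/2}\le CW^{9/2}\sqrt p\,n^{-3/2}$ in modulus. Summing gives $|K_{ab}-p\delta_{ab}|\le CW^{9/2}\sqrt{p/n}\le\Psi$. Stage $n$ is good.

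\emph{Step 5: the remaining indices.} The process therefore reaches $n_0$, where $k_{n_0}=(1+o(1))\vartheta R$. The matrix $M_0$ does not depend on the order of the remaining decisions, so make the acceptances first. They lower $M$ by a nonnegative matrix of rank at most $k_{n_0}$ and norm at most $1$. The rejections then raise $M$. By \eqref{e:ids} and Step 1, $\tr(M_0-M_{n_0})=\sum g_a=o(R)$. Hence $\tr|M_0-M_{n_0}|\le2k_{n_0}+o(R)\le3\vartheta R$. Since $P_I-F=M_N-M_0$, Step 1 completes the proof.
\end{proof}

\begin{thebibliography}{}\small

\bibitem[Benigni and Lopatto, 2022]{BL} Benigni, L. and Lopatto, P. (2022). Optimal delocalization for generalized Wigner matrices. \emph{Adv. Math.}, 396. arXiv:2007.09585.

\bibitem[Bornemann, 2010]{Bor} Bornemann, F. (2010). Asymptotic independence of the extreme eigenvalues of GUE. \emph{J. Math. Phys.}, 51. arXiv:0902.3870.

\bibitem[Bourgade et al., 2014]{BEY} Bourgade, P., Erd\H os, L., and Yau, H.-T. (2014). Edge universality of beta ensembles. \emph{Commun. Math. Phys.}, 332.

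\bibitem[Bourgade and Huang, 2026]{BH} Bourgade, P. and Huang, J. (2026). Loop equations characterize random matrix statistics. arXiv:2607.07617.

\bibitem[Bourgade et al., 2022]{BMP} Bourgade, P., Mody, K., and Pain, M. (2022). Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Commun. Math. Phys.}, 390.

\bibitem[Bourgade and Yau, 2017]{BY} Bourgade, P. and Yau, H.-T. (2017). The eigenvector moment flow and local quantum unique ergodicity. \emph{Commun. Math. Phys.}, 350. arXiv:1312.1301.

\bibitem[Bufetov et al., 2016]{BQS} Bufetov, A. I., Qiu, Y., and Shamov, A. (2016). Kernels of conditional determinantal measures and the proof of the Lyons--Peres conjecture. arXiv:1612.06751.

\bibitem[Darroch, 1964]{Dar} Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.}, 35.

\bibitem[Deift et al., 2014]{DMOT} Deift, P., Menon, G., Olver, S., and Trogdon, T. (2014). Universality in numerical computations with random data. \emph{Proc. Natl. Acad. Sci. USA}, 111.

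\bibitem[Deift and Trogdon, 2016]{DT} Deift, P. and Trogdon, T. (2016). Universality for the Toda algorithm to compute the largest eigenvalue of a random matrix. arXiv:1604.07384.

\bibitem[Deift and Trogdon, 2017]{DT2} Deift, P. and Trogdon, T. (2017). Universality for eigenvalue algorithms on sample covariance matrices. arXiv:1701.01896.

\bibitem[Erd\H os et al., 2013a]{EKYY} Erd\H os, L., Knowles, A., Yau, H.-T., and Yin, J. (2013a). The local semicircle law for a general class of random matrices. \emph{Electron. J. Probab.}, 18.

\bibitem[Erd\H os et al., 2013b]{EKYYb} Erd\H os, L., Knowles, A., Yau, H.-T., and Yin, J. (2013b). Delocalization and diffusion profile for random band matrices. \emph{Commun. Math. Phys.}, 323.

\bibitem[Erd\H os et al., 2012]{EYY} Erd\H os, L., Yau, H.-T., and Yin, J. (2012). Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.}, 229.

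\bibitem[Knowles and Yin, 2013]{KY} Knowles, A. and Yin, J. (2013). Eigenvector distribution of Wigner matrices. \emph{Probab. Theory Relat. Fields}, 155. arXiv:1102.0057.

\bibitem[Pfrang et al., 2014]{PDM} Pfrang, C. W., Deift, P., and Menon, G. (2014). How long does it take to compute the eigenvalues of a random symmetric matrix? \emph{MSRI Publ.}, 65.

\bibitem[Pizzo et al., 2012]{PRS} Pizzo, A., Renfrew, D., and Soshnikov, A. (2012). Fluctuations of matrix entries of regular functions of Wigner matrices. \emph{J. Stat. Phys.}, 146.

\bibitem[Pollard, 2002]{Pol} Pollard, D. (2002). \emph{A User's Guide to Measure Theoretic Probability}. Cambridge University Press.

\bibitem[Ram\'irez et al., 2011]{RRV} Ram\'irez, J. A., Rider, B., and Vir\'ag, B. (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.}, 24.

\bibitem[Symes, 1982]{Sym} Symes, W. W. (1982). The QR algorithm and scattering for the finite nonperiodic Toda lattice. \emph{Physica D}, 4.

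\bibitem[Tropp, 2011]{Tro} Tropp, J. A. (2011). Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.}, 16.

\bibitem[Tulino et al., 2010]{TCSV} Tulino, A. M., Caire, G., Shamai, S., and Verd\'u, S. (2010). Capacity of channels with frequency-selective and time-selective fading. \emph{IEEE Trans. Inform. Theory}, 56.

\bibitem[von Soosten and Warzel, 2019]{vSW} von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.}, 24.

\end{thebibliography}
\end{document}
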